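\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{booktabs,tabularx,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of the 0.4633-Approximation for Online and Offline
Non-Monotone DR-Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

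\begin{abstract}
We give a short proof of the affine comparison by which Aggarwal and Du
obtain the coefficient $\alpha_0=0.463378\ldots$ for nonnegative
DR-submodular maximization over down-closed convex sets. We keep their
recovery map and construct a different comparison field. The field is again
linear in the objective and can be estimated from one gradient query. The
argument works for every parameter $b\in[\sqrt3/2,1)$ of the map and gives
the coefficient $4b/(2b+1)^2$. This equals $\alpha_0$ at their parameter and
$2\sqrt3-3$ at $b=\sqrt3/2$. The new step is to raise the large coordinates
of the comparator slightly before applying a double-greedy inequality. The
theorem then follows by differentiating one potential along a path. The
averaging law is $t^{1/b}$, its analysis is one use of the
arithmetic--geometric mean inequality, and no numerical estimate is needed.
\end{abstract}

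\noindent\textbf{Keywords:} DR-submodular maximization, online
optimization, upper-linearizability, double greedy, potential functions

\section{Introduction}\label{sec:intro}
A function on the unit cube is DR-submodular when its gradient is
order-reversing. The problem considered here is to maximize a nonnegative
function of this kind over a compact convex down-closed set, either offline
or against a sequence of objectives revealed online. \citet{AD} reach the
approximation coefficient
\[
 \alpha_0=\frac{54440750000}{117486474169}=0.463378\ldots
\]
in both settings. All their algorithmic guarantees come from one structural
statement, their Theorem~4.1. It provides a map $h$ with
$\zero\le h(x)\le x$, independent of the objective $f$, and a vector
$g(f,x)$, linear in $f$, such that
\begin{equation}\label{eq:intro}
 f(o)\le\Gamma f(h(x))+\ip{g(f,x)}{o-x}\qquad(x,o\in[0,1]^n)
\end{equation}
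with $\Gamma=1/\alpha_0$. A linear learner that maintains $x$ and plays
$h(x)$ then earns an $\alpha_0$ fraction of the optimum, up to its linear
regret.

Their proof combines five comparison identities, a curvature estimate and a
decomposition into layers. It ends in a scalar inequality for a tuned
piecewise polynomial schedule, whose verification fills an appendix. We prove
\eqref{eq:intro} for the same map $h$ without these tools
(Table~\ref{tab:proofs}). The proof occupies Section~\ref{sec:structural} and
starts from the definition of DR-submodularity.

\paragraph{Technical novelty.}
The map $h$ has a parameter $b$ and separates the coordinates into a small
and a large block. Following \citet{AD}, we write $f=E+R$, where $E$ is the
restriction of $f$ to the face on which all large coordinates equal one. The
remainder $R$ is nondecreasing in the small coordinates. The difficulty is to
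pay for the non-monotonicity of $E$ when the large block leaves almost no
slack.

Our remedy is to lift each large coordinate of the comparator toward one
before the double-greedy step, by a fraction $\varepsilon_j$ that depends only
on the state. After the lift, the double-greedy bound depends on the small
coordinates in a way that is controlled by a single slice of $R$. The cost of
the lift is a monotone function of the small coordinates, so it can be charged
at an earlier time on the path. The slack of the large block has an exact
expression as a sum of nonnegative terms, and it covers the extra affine term
created by the lift (Lemma~\ref{lem:majorant}). All the charges fit into one
potential whose final value is $\Gamma f(h(x))$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
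\toprule
 & \citet[Theorem~4.1]{AD} & Theorem~\ref{thm:main}\\
\midrule
Parameter & $b=217763/250000$ & every $b\in[\sqrt3/2,1)$\\
Preprocessing & affine normalization, dummy coordinate & none\\
Path comparisons & five identities with remainders & two inequalities\\
Second-order analysis & curvature bound, nested layers & none\\
Averaging law & tuned piecewise polynomial & $t^{1/b}$\\
Scalar inequalities & five lemmas with rational estimates & AM--GM and $e^{-r}\ge1-r$\\
\bottomrule
\end{tabularx}
\caption{The ingredients of the two proofs of \eqref{eq:intro}.}
\label{tab:proofs}
\end{table}

\paragraph{Contributions.}
\begin{enumerate}[leftmargin=*,itemsep=0.3em]
\item \textbf{A short proof of the affine comparison.}
Theorem~\ref{thm:main} proves \eqref{eq:intro} with $\Gamma=1+b+1/(4b)$ and
an explicit, Borel measurable field that is linear in $f$. The choice
$b=217763/250000$ gives the map and the coefficient of \citet{AD}.
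\item \textbf{The endpoint by the same argument.}
The choice $b=\sqrt3/2$ gives the coefficient $2\sqrt3-3=0.464101\ldots$.
\item \textbf{The same oracle access.}
Lemma~\ref{lem:sampler} estimates the field from at most one noisy gradient,
so the online and offline consequences are retained.
\end{enumerate}

\section{Related Work}\label{sec:related}
\paragraph{Approximation coefficients.}
\citet{BF} obtained $0.401$ offline. \citet{AL} proved a comparison of the
form \eqref{eq:intro} with coefficient $4/9$, and showed that polynomially
many queries cannot give more than about $0.4704$. Besides proving
\eqref{eq:intro} at $\alpha_0$, \citet[Theorem~B.1]{AD} show that $2\sqrt3-3$
is the best coefficient for deterministic objective-independent downward
maps. They attain it with supporting vectors that are not linear in $f$, and
they leave a query-efficient construction open. \citet{Du26} obtains
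$2\sqrt3-3$ for polynomials supplied with a suitable decomposition.

The arXiv entry of \citet{AD} also appears under the title \emph{A
$(2\sqrt3-3)$-Approximation for Online and Offline Non-Monotone DR-Submodular
Maximization}, which indicates that another version reaches this constant
algorithmically. We have seen only the version with $0.4633$ in its title, and
all our citations and comparisons refer to it. We claim no priority for the
constant $2\sqrt3-3$.

\paragraph{Ideas used in the proof.}
From \citet{AD} we take the two-branch map, the exponential path, the
splitting $f=E+R$, and the idea of ordering coordinates by
$\Gamma h(x_i)-x_i$. Also theirs are the mixing of two comparisons, one of
them weighted by $b$ times the tail of the averaging law, and the treatment of
$E$ by two lower bounds with weights satisfying $\theta'=s\theta+b\psi$.
Lemma~\ref{lem:greedy} is the computation in \citet[Lemma~4.1]{AL} with a
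shifted starting point. That computation descends from the double-greedy
analyses of \citet{BFNS} and \citet{BBK}. Lemma~\ref{lem:lift} is a form of
the greedy affine bound of \citet{Edmonds}, and its consequence
\eqref{eq:survive} is the estimate behind measured continuous greedy
\citep{FNS}. Averaging gradients along a path is the non-oblivious technique
of \citet{FW} and \citet{ZDCHY}. Time-dependent potentials for submodular
maximization are developed by \citet{Du22}. We reprove every inequality that
Theorem~\ref{thm:main} needs.

\section{Problem Definition and Background}\label{sec:background}
\subsection{Objectives and notation}
Let $Q=[0,1]^n$. Inequalities, products and the maximum $\vee$ of vectors are
taken coordinatewise, and
\[
 y\oplus z=y+z-yz=y+(\one-y)z .
\]
\begin{definition}[DR-submodularity]
A $C^1$ function $\varphi$ on a unit cube is DR-submodular, or DR for short,
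if $y\le z$ implies $\nabla\varphi(y)\ge\nabla\varphi(z)$.
\end{definition}
Fixing some coordinates, adding a constant and forming nonnegative
combinations all preserve this property. A DR function is concave along
nonnegative directions, so
\begin{equation}\label{eq:tangent}
 \varphi(y\oplus z)-\varphi(y)\le\ip{(\one-y)\nabla\varphi(y)}{z}.
\end{equation}

\subsection{The online model}
Let $K\subseteq Q$ be nonempty, compact, convex and down-closed, meaning that
$\zero\le y\le x\in K$ implies $y\in K$. Nonnegative DR functions
$f_1,\dots,f_T$ are fixed in advance. In round $k$ the learner plays
$\pi_k\in K$ and may then query $\nabla f_k$ at a point of $Q$. Given the past
and the query point, the response is unbiased and its squared norm has mean at
most $\sigma^2$. The $\alpha$-regret is
$\alpha\max_{o\in K}\sum_kf_k(o)-\Ex\sum_kf_k(\pi_k)$. An inequality of the
form \eqref{eq:intro} is an upper-linearizable comparison in the sense of
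\citet{PA}, and $g$ is called its field.

\section{Structural Result}\label{sec:structural}
Fix $b\in[\sqrt3/2,1)$ and put
\[
 s=1-b,\qquad \Gamma=1+b+\frac1{4b},\qquad \bar\xi=\Bigl(b-\frac12\Bigr)^2 .
\]
Since $b^2\ge3/4$, these constants satisfy
\begin{equation}\label{eq:constants}
 b(\Gamma-1)=b+\bar\xi=b^2+\tfrac14\ge1,
 \qquad\text{and hence}\qquad \Gamma\ge1+1/b,\quad\bar\xi\ge s .
\end{equation}
The recovery map acts on each coordinate by
\[
 h(r)=\begin{cases}1-e^{-r},&0\le r\le s,\\ r/(b+r),&s<r\le1.\end{cases}
\]
It is Borel measurable and satisfies $\zero\le h(x)\le x$, so it maps every
down-closed set into itself.

\subsection{Construction of the field}\label{sec:field}
Fix a nonnegative DR function $f$ and a state $x\in Q$. The small block is
$S=\{i:x_i\le s\}$, and the large block $L$ is its complement. Either may be
empty. We write points as pairs (small part, large part), with $x=(u,v)$. For
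$i\in S$, $j\in L$ and $t\in[0,1]$, put
\[
 a_i(t)=1-e^{-tu_i},\qquad p_j=\frac{v_j}{b+v_j},\qquad
 \xi_j=\frac{(v_j-1/2)^2}{b+v_j},\qquad \varepsilon_j=\min\{\xi_j,s\}.
\]
Thus $h(x)=(a(1),p)$ and $a'=(\one-a)u$. Order $S$ by nondecreasing $u_i$ and
$L$ by nonincreasing $\xi_j$, breaking ties by index. For real $r$, let
$V_r\in\{0,1\}^L$ be the indicator vector of $\{j:\xi_j\le r\}$. The zeros of
$V_r$ form an initial segment of $L$, and $V_r=\zero$ for $r<0$.

For a function $\varphi$ on the cube of either block, define
\[
 D_j\varphi(z)=\varphi(z_{\le j},\one_{>j})-\varphi(z_{<j},\one_{\ge j}),
 \qquad\text{so that}\qquad \sum_jD_j\varphi(z)=\varphi(z)-\varphi(\one).
\]
Write $D\varphi(z)$ for the vector of these differences. For $\varphi$ on
$[0,1]^L$, the double-greedy slopes are
\[
 A_j\varphi=\int_0^1\partial_j\varphi\bigl(p_{<j},(1-r)p_j,\zero_{>j}\bigr)\,dr,\qquad
 B_j\varphi=-\int_0^1\partial_j\varphi\bigl(p_{<j},(1-r)p_j+r,\one_{>j}\bigr)\,dr .
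\]
They satisfy $\sum_jp_jA_j\varphi=\varphi(p)-\varphi(\zero)$ and
$(1-p_j)B_j\varphi=D_j\varphi(p)$. For $\eta\in[0,1]^L$, define the affine
function
\[
 C_\eta\varphi(z)=\varphi(p)+\sum_{j\in L}
 \bigl[(1-p_j)z_jA_j\varphi+(p_j-\eta_j)(1-z_j)B_j\varphi\bigr].
\]
We use three more linear operations:
\[
 H\varphi(z)=\int_0^s\varphi(z\vee V_r)\,dr,\qquad
 \cA\varphi=C_\varepsilon\varphi+C_{\zero}H\varphi,\qquad
 N\varphi=\int_{-b}^{\bar\xi}\varphi(V_r)\,dr .
\]
The function $H\varphi$ will bound the cost of the lift, $\cA\varphi$ will be
an affine majorant of $\varphi$, and the number $N\varphi$ will measure its
slack.

Split the objective as
\[
 E(y)=f(y,\one_L),\qquad R_y(z)=f(y,z)-E(y).
\]
The time weights are
\[
 M(t)=t^{1/b},\qquad \theta(t)=e^{s(t-1)}(\Gamma-1+t),\qquad
 \psi(t)=e^{s(t-1)}/b,
\]
and the potential is the following function of the small coordinates:
\begin{equation}\label{eq:potential}
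 \Phi_t(y)=\Gamma M(t)\,R_y(p)+(1-M(t))\,NR_y+\theta(t)E(y).
\end{equation}
Writing $a$ for $a(t)$, the two blocks of the field $g(f,x)$ are
\begin{equation}\label{eq:field}
 g_S=\int_0^1\bigl[(\one-a)\nabla\Phi_t(a)+(\theta-\psi)DE(a)\bigr]dt,\qquad
 g_L=\int_0^1M'\,\nabla(\cA R_a)\,dt .
\end{equation}
Here $\nabla(\cA R_a)$ is the constant gradient of an affine function on
$[0,1]^L$.

\begin{theorem}[Affine comparison]\label{thm:main}
Let $b\in[\sqrt3/2,1)$. For every nonnegative $C^1$ DR-submodular
$f:Q\to\R$, the field \eqref{eq:field} satisfies
\[
 f(o)\le\Gamma f(h(x))+\ip{g(f,x)}{o-x}\qquad(x,o\in Q).
\]
The field is linear in $f$ and Borel measurable in $x$.
\end{theorem}
Sections~\ref{sec:coordinate} and~\ref{sec:scalar} prepare the proof, and
Section~\ref{sec:proof} completes it.

\begin{remark}[The coefficient]
We have $1/\Gamma=4b/(2b+1)^2$, which is $\alpha_0$ at $b=217763/250000$ and
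$2\sqrt3-3$ at $b=\sqrt3/2$. The example of \citet[Remark~4.2]{AD} shows that
$\Gamma$ cannot be lowered for any of these maps. For
$f(z)=z_1+z_2-2z_1z_2$ and $x=(1/2,1/2)$ one has $f(h(x))=1/\Gamma$, while $x$
is the midpoint of two points of value one.
\end{remark}

\subsection{Coordinate inequalities}\label{sec:coordinate}
The first lemma bounds the loss from moving a point toward $\one$. We apply it
to both blocks.

\begin{lemma}[Cost of a lift]\label{lem:lift}
Let $\varphi$ be DR on $[0,1]^k$ and let $y,z\in[0,1]^k$. Then
\[
 \varphi(z)-\varphi(z\oplus y)\le\ip{D\varphi(z)}{y}.
\]
If $\varphi\ge0$ and $0\le y_1\le\dots\le y_k\le c$, then also
$\ip{D\varphi(z)}{y}\le c\,\varphi(z)$.
\end{lemma}
\begin{proof}
Change $z$ into $z'=z\oplus y$ one coordinate at a time, from the last to the
first. By concavity in coordinate $j$, the loss at that step is at most
\[
 y_j\bigl[\varphi(z_{\le j},z'_{>j})-\varphi(z_{<j},1,z'_{>j})\bigr].
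\]
By DR, replacing $z'_{>j}$ with $\one_{>j}$ can only increase the bracket, and
it turns the bracket into $D_j\varphi(z)$. Summing gives the first claim. For
the second, put $\varphi_j=\varphi(z_{\le j},\one_{>j})\ge0$ and $y_0=0$.
Summation by parts gives
$\ip{D\varphi(z)}{y}=y_k\varphi(z)-\sum_{j=0}^{k-1}(y_{j+1}-y_j)\varphi_j
\le c\,\varphi(z)$.
\end{proof}

\begin{lemma}[Double greedy from a lifted point]\label{lem:greedy}
If $\varphi$ is DR on $[0,1]^L$ and $\zero\le\eta\le p$, then
$\varphi(z\oplus\eta)\le C_\eta\varphi(z)$ for all $z\in[0,1]^L$.
\end{lemma}
\begin{proof}
Change $z'=z\oplus\eta$ into $p$ one coordinate at a time, from the first to
the last. This gives $\varphi(z')-\varphi(p)=\sum_j(z'_j-p_j)m_j$, where
\[
 m_j=\int_0^1\partial_j\varphi\bigl(p_{<j},(1-r)p_j+rz'_j,z'_{>j}\bigr)\,dr .
\]
By DR, $-B_j\varphi\le m_j\le A_j\varphi$. Now write
$z'_j-p_j=(1-p_j)z_j-(p_j-\eta_j)(1-z_j)$. Use the upper bound on $m_j$ for
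the first term and the lower bound for the second.
\end{proof}

The choice of $\xi$ and $\varepsilon$ enters through three facts:
\begin{equation}\label{eq:facts}
 \Gamma(1-p_j)=1-v_j+b+\xi_j,\qquad 0\le\xi_j\le\bar\xi,\qquad
 0\le p_j-\varepsilon_j\le b(1-p_j).
\end{equation}
In the first, both sides become $(b+1/2)^2$ after multiplication by $b+v_j$.
For the second, $\xi_j$ is a convex function of $v_j\in[s,1]$ with endpoint
values $\bar\xi$ and $1/(4+4b)$, and $(4+4b)\bar\xi=1+b(4b^2-3)\ge1$. For the
third, $\varepsilon_j\le s\le p_j$ gives the lower bound. If
$\varepsilon_j=s$, the upper bound says that $p_j\le1/(1+b)$, which holds. If
$\varepsilon_j=\xi_j$, then
\[
 p_j-\varepsilon_j=\frac{3/4-(1-v_j)^2}{b+v_j}\le\frac{b^2}{b+v_j}=b(1-p_j).
\]

\begin{lemma}[Lifted affine majorant]\label{lem:majorant}
Let $\varphi$ be DR on $[0,1]^L$ with $\varphi(\one)=0$. For every
$z\in[0,1]^L$,
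\begin{equation}\label{eq:majorant}
 \varphi(z)\le\varphi(z\oplus\varepsilon)+H\varphi(z)
 \le C_\varepsilon\varphi(z)+H\varphi(z)\le\cA\varphi(z).
\end{equation}
At the state,
\begin{equation}\label{eq:slack}
 \cA\varphi(v)\le\Gamma\varphi(p)-N\varphi .
\end{equation}
\end{lemma}
\begin{proof}
The function $H\varphi$ is DR and vanishes at $\one$. If $r<\xi_j$, then $V_r$
is zero in all coordinates up to $j$. If $r\ge\xi_j$, then
$\varphi(z\vee V_r)$ does not depend on $z_j$. Integrating over $r\in[0,s]$
gives
\begin{equation}\label{eq:DH}
 D_jH\varphi(z)=\varepsilon_jD_j\varphi(z).
\end{equation}
Summing over $j$ shows that $H\varphi(z)=\ip{D\varphi(z)}{\varepsilon}$. The
first inequality in \eqref{eq:majorant} is therefore Lemma~\ref{lem:lift}. The
other two are Lemma~\ref{lem:greedy}, applied to $\varphi$ with
$\eta=\varepsilon$ and to $H\varphi$ with $\eta=\zero$.

For \eqref{eq:slack}, write $B_j=B_j\varphi$ and
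$d_j=D_j\varphi(\zero)=-\int_0^1\partial_j\varphi(\zero_{<j},r,\one_{>j})\,dr$.
Comparing integrands by DR gives $B_j\ge d_j$. Telescoping gives
\[
 \varphi(p)=\sum_j(1-p_j)B_j,\qquad
 \varphi(V_r)=\sum_{j:\,\xi_j>r}d_j,\qquad
 N\varphi=\sum_j(b+\xi_j)d_j .
\]
Since $(1-p_j)v_j=bp_j$ and $(1+b)(1-p_j)+p_j(1-v_j)=b+1-v_j$, we have
\begin{align*}
 C_\eta\varphi(v)&=(1+b)\varphi(p)-b\varphi(\zero)+\sum_j(p_j-\eta_j)(1-v_j)B_j\\
 &=\sum_j\bigl[(1-\eta_j)(1-v_j)B_j+b(B_j-d_j)\bigr].
\end{align*}
The same formula applies to $H\varphi$, for which \eqref{eq:DH} replaces $B_j$
and $d_j$ by $\varepsilon_jB_j$ and $\varepsilon_jd_j$. Together with the
identity in \eqref{eq:facts}, this yields
\begin{align*}
 \cA\varphi(v)&=\sum_j\bigl[(1-v_j)B_j+(b+b\varepsilon_j)(B_j-d_j)\bigr],\\
 \Gamma\varphi(p)-N\varphi&=\sum_j\bigl[(1-v_j)B_j+(b+\xi_j)(B_j-d_j)\bigr].
\end{align*}
As $b\varepsilon_j\le\xi_j$ and $B_j\ge d_j$, inequality \eqref{eq:slack}
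follows.
\end{proof}

\subsection{Scalar averaging}\label{sec:scalar}
The proof will split the probability density $M'$ into $tM'$ and $(1-t)M'$.
Part~(i) of the next lemma moves both pieces to earlier times.

\begin{lemma}[Weights]\label{lem:weights}
The time weights have the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For every nonincreasing $C^1$ function $G$ on $[0,1]$,
\[
 \int_0^1tM'G\,dt\le\int_0^1(1-M)G\,dt,\qquad
 \int_0^1(1-t)M'G\,dt\le b\int_0^1(1-M)G\,dt .
\]
\item $\theta-\theta'=b(\theta-\psi)\ge0$.
\item Each $\Phi_t$ is nonnegative and DR, and $\Phi_1=\Gamma f(\cdot,p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The AM--GM inequality with weights $s$ and $b$ gives
$t^s((1-st)/b)^b\le st+(1-st)=1$. Raising this to the power $1/b$ and using
$M=t\cdot t^{s/b}$, we obtain
\begin{equation}\label{eq:amgm}
 (1-st)M\le bt .
\end{equation}

(i) The functions $P=t(1-M)$ and $P=bt-(1-st)M$ are nonnegative and vanish at
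$0$ and $1$. Each therefore satisfies $\int P'G=-\int PG'\ge0$. Because
$btM'=M$, their derivatives are $(1-M)-tM'$ and $b(1-M)-(1-t)M'$.

(ii) Differentiation gives $\theta'=s\theta+b\psi$, and $\theta\ge\psi$ by
\eqref{eq:constants}.

(iii) Substituting $R_y=f(y,\cdot)-E(y)$ in \eqref{eq:potential} and using
$b+\bar\xi=b(\Gamma-1)$ gives
\begin{equation}\label{eq:slices}
 \Phi_t(y)=\Gamma Mf(y,p)+(1-M)\int_{-b}^{\bar\xi}f(y,V_r)\,dr
 +(\theta-\rho)f(y,\one_L),
\end{equation}
where $\rho=\Gamma M+b(\Gamma-1)(1-M)=M+(\Gamma-1)(b+sM)$. We have $M\le t$,
so \eqref{eq:amgm} gives $M\le t(b+st)$. Since
$b+st=1+s(t-1)\le e^{s(t-1)}$, it follows that
\[
 \rho\le(b+st)(\Gamma-1+t)\le\theta .
\]
Thus $\Phi_t$ is a nonnegative combination of slices of $f$, of total weight
$\theta(t)$. At $t=1$ we have $M=1$ and $\rho=\theta=\Gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
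\begin{proof}
Each $R_y$ is DR and vanishes at $\one$, so Lemma~\ref{lem:majorant} applies
to it. For $y\le y'$, DR shows that $R_{y'}(z)-R_y(z)$ is nonincreasing in
$z$. This difference is zero at $z=\one$, so $R_y(z)$ is nondecreasing in $y$.

Fix $o=(o_S,o_L)$. For $t\in[0,1]$ write
\[
 a=a(t),\qquad q=a\oplus o_S,\qquad \delta_t=R_q-R_a .
\]
Then $q\ge a$ and $q\ge o_S$, and $\delta_t$ is a nonnegative nonincreasing
function on $[0,1]^L$.

\medskip\noindent\emph{Differentiating the potential.}
Let $\dot\Phi_t$ be the derivative of $\Phi_t$ in $t$ at a fixed point. By
Lemma~\ref{lem:weights}(iii) and $a'=(\one-a)u$,
\[
 \Gamma f(h(x))\ge\Phi_1(a(1))-\Phi_0(\zero)
 =\int_0^1\bigl[\dot\Phi_t(a)+\ip{(\one-a)\nabla\Phi_t(a)}{u}\bigr]dt .
\]
Applying \eqref{eq:tangent} to $\Phi_t$ gives
\begin{equation}\label{eq:start}
\begin{aligned}
 &\Gamma f(h(x))+\int_0^1\ip{(\one-a)\nabla\Phi_t(a)}{o_S-u}\,dt\\
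 &\qquad\ge\int_0^1\bigl[\dot\Phi_t(a)+\Phi_t(q)-\Phi_t(a)\bigr]dt=I_E+I_R,
\end{aligned}
\end{equation}
where, by \eqref{eq:potential},
\begin{align*}
 I_E&=\int_0^1\bigl[\theta E(q)-(\theta-\theta')E(a)\bigr]dt,\\
 I_R&=\int_0^1\bigl[M'\bigl(\Gamma R_a(p)-NR_a\bigr)
       +\Gamma M\delta_t(p)+(1-M)N\delta_t\bigr]dt .
\end{align*}
We show that $I_E$ covers $E(o_S)$ and that $I_R$ covers $R_{o_S}(o_L)$, up to
linear terms.

\medskip\noindent\emph{The face term.}
The coordinates of $a$ and of $u$ are nondecreasing in the order on $S$, and
they are at most $1-e^{-st}$ and $s$, respectively. Apply
Lemma~\ref{lem:lift} to $E\ge0$, first with $q=o_S\oplus a$ and then with
$q=a\oplus o_S$:
\begin{align}
 E(q)&\ge E(o_S)-\ip{DE(o_S)}{a}\ge e^{-st}E(o_S),\label{eq:survive}\\
 E(q)&\ge E(a)-\ip{DE(a)}{o_S}\ge bE(a)-\ip{DE(a)}{o_S-u}.\nonumber
\end{align}
By Lemma~\ref{lem:weights}(ii), the integrand of $I_E$ equals
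$\psi E(q)+(\theta-\psi)[E(q)-bE(a)]$, with both weights nonnegative. Since
$\psi e^{-st}=e^{-s}/b\ge1$, we obtain
\begin{equation}\label{eq:IE}
 I_E\ge E(o_S)-\int_0^1(\theta-\psi)\ip{DE(a)}{o_S-u}\,dt .
\end{equation}

\medskip\noindent\emph{The monotone term.}
Define the two gaps
\[
 G_0(t)=R_{o_S}(o_L)-R_a(o_L),\qquad G_1(t)=HR_{o_S}(o_L)-HR_a(o_L).
\]
Both are $C^1$ and nonincreasing in $t$, because $a(t)$ is nondecreasing.
Replacing $o_S$ with $q\ge o_S$ and using that $\delta_t$ is nonincreasing
gives $G_0(t)\le\delta_t(\zero)$ and $G_1(t)\le\int_0^s\delta_t(V_r)\,dr$. As
$s\le\bar\xi$ and $\delta_t\ge0$,
\begin{equation}\label{eq:gaps}
 bG_0(t)+G_1(t)\le N\delta_t .
\end{equation}
We claim that, for every $t$,
\begin{align}
 R_{o_S}(o_L)&\le\cA R_a(o_L)+G_0(t),\label{eq:first}\\
 R_{o_S}(o_L)&\le\cA R_a(o_L)+G_1(t)+(1+b)\delta_t(p).\label{eq:second}
\end{align}
The first is \eqref{eq:majorant} for $R_a$. For the second, note that
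$A_j\delta_t\le0\le B_j\delta_t$ because $\delta_t$ is nonincreasing. The last
bound in \eqref{eq:facts} and $\delta_t(\one)=0$ then give
\[
 C_\varepsilon\delta_t(o_L)\le\delta_t(p)+b\sum_j(1-p_j)B_j\delta_t=(1+b)\delta_t(p).
\]
Now lift $o_L$, raise $o_S$ to $q$, and apply Lemma~\ref{lem:greedy} to
$R_q=R_a+\delta_t$:
\begin{align*}
 R_{o_S}(o_L)&\le R_{o_S}(o_L\oplus\varepsilon)+HR_{o_S}(o_L)\\
 &\le R_q(o_L\oplus\varepsilon)+HR_a(o_L)+G_1(t)\\
 &\le C_\varepsilon R_a(o_L)+HR_a(o_L)+G_1(t)+(1+b)\delta_t(p).
\end{align*}
The last inequality of \eqref{eq:majorant} completes the proof of
\eqref{eq:second}.

Integrate \eqref{eq:first} against $(1-t)M'$ and \eqref{eq:second} against
$tM'$, and add. The total weight is one. By Lemma~\ref{lem:weights}(i) and
\eqref{eq:gaps}, the gaps contribute at most $\int_0^1(1-M)N\delta_t\,dt$. The
coefficient of $\delta_t(p)\ge0$ is $(1+b)tM'=(1+1/b)M\le\Gamma M$. Finally,
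\eqref{eq:slack} gives
\[
 \cA R_a(o_L)\le\Gamma R_a(p)-NR_a+\ip{\nabla(\cA R_a)}{o_L-v}.
\]
Therefore
\begin{equation}\label{eq:IR}
 I_R\ge R_{o_S}(o_L)-\ip{g_L}{o_L-v}.
\end{equation}
Substituting \eqref{eq:IE} and \eqref{eq:IR} in \eqref{eq:start} proves the
comparison, because $f(o)=E(o_S)+R_{o_S}(o_L)$.

Every operation in \eqref{eq:field} is linear in $f$. The cube splits into
finitely many Borel sets on which the blocks and their orders are constant. On
each of them the integrals over $V_r$ are finite sums with coefficients
continuous in $x$, so $g(f,\cdot)$ is continuous there. Hence $g(f,\cdot)$ is
Borel measurable.
\end{proof}

\section{Online Achievability}\label{sec:online}
\subsection{A single noisy-gradient query}
The sampling scheme of \citet[Lemma~5.1]{AL} and \citet[Lemma~5.1]{AD} needs
each component of the field to be a signed average of one partial derivative,
with bounded total weight. Our field has this form.

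\begin{lemma}[One-query estimator]\label{lem:sampler}
There are signed measures $\zeta_1,\dots,\zeta_n$ on $Q$, depending on $x$ but
not on $f$, with $g_i(f,x)=\int\partial_if\,d\zeta_i$ and total variation
$\norm{\zeta_i}\le5/2$. At most one gradient query therefore gives an unbiased
estimate $\widehat g$ of $g(f,x)$ whose norm is at most $5n/2$ times that of
the response.
\end{lemma}
\begin{proof}
Let $i\in S$. By \eqref{eq:slices}, $\partial_i\Phi_t(a)$ is a combination of
values of $\partial_if$ of total weight $\theta$. Also $D_iE(a)$ is $-(1-a_i)$
times an average of $\partial_if$ over a segment. Hence
\[
 \norm{\zeta_i}\le\int_0^1(2\theta-\psi)\,dt
 \le2\Gamma-1-\frac1b=1+2b-\frac1{2b}\le\frac52 .
\]
Let $j\in L$. Then
\[
 \partial_j(\cA R_a)=(1-p_j)A_jR_a-(p_j-\varepsilon_j)B_jR_a
 +(1-p_j)A_jHR_a-p_jB_jHR_a .
\]
Here $\partial_jR_a(z)=\partial_jf(a,z)$ and
$\partial_jHR_a(z)=\int_0^{\varepsilon_j}\partial_jf(a,z\vee V_r)\,dr$. The
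total weight is $(1-p_j)+(p_j-\varepsilon_j)+\varepsilon_j=1$, and $M'$ is a
probability density, so $\norm{\zeta_j}\le1$.

To sample, choose a coordinate $i$ uniformly. With probability
$1-\frac25\norm{\zeta_i}$, return $\zero$. Otherwise draw $Y$ from
$|\zeta_i|/\norm{\zeta_i}$ and query the gradient at $Y$. Keep only coordinate
$i$ of the response, and multiply it by $5n/2$ and by the sign of $\zeta_i$ at
$Y$. The resulting vector has mean $g(f,x)$.
\end{proof}

\subsection{Reduction to linear learning}
The next statement applies the reduction of \citet{PA} with the projected
learner of \citet{Zinkevich}.

\begin{corollary}[Online guarantee]\label{cor:online}
Let $\alpha=4b/(2b+1)^2$ and let $K$ have diameter at most $\Delta$, where
$\Delta,\sigma>0$. With one projection onto $K$ and at most one gradient query
per round, a learner can achieve $\alpha$-regret at most
$\frac52\alpha n\sigma\Delta\sqrt T$.
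\end{corollary}
\begin{proof}
Start at $x_1=\zero$. In round $k$, play $h(x_k)\in K$, draw the estimate
$\widehat g_k$ of $g(f_k,x_k)$, and let $x_{k+1}$ be the projection of
$x_k+\gamma\widehat g_k$ onto $K$. Projection does not increase the distance
to any $o\in K$, so
\[
 \sum_k\ip{\widehat g_k}{o-x_k}\le\frac{\Delta^2}{2\gamma}
 +\frac\gamma2\sum_k\norm{\widehat g_k}^2 .
\]
For $\gamma=2\Delta/(5n\sigma\sqrt T)$, the right side has mean at most
$\frac52n\sigma\Delta\sqrt T$. By unbiasedness and Theorem~\ref{thm:main}, the
left side has mean at least $\sum_k[f_k(o)-\Gamma\,\Ex f_k(h(x_k))]$. Multiply
by $\alpha=1/\Gamma$.
\end{proof}

\section{Offline and Discrete Consequences}\label{sec:offline}
Running the learner on one repeated objective and returning the action of a
uniformly random round divides the regret by $T$. This gives the following
guarantee.

\begin{corollary}[Offline guarantee]
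In the setting of Corollary~\ref{cor:online} with a single objective $f$, at
most $T$ gradient queries and $T$ projections produce a random point $X\in K$
with
\[
 \Ex f(X)\ge\alpha\max_{o\in K}f(o)-\frac{5\alpha n\sigma\Delta}{2\sqrt T}.
\]
\end{corollary}

\citet[Sections~5 and~6]{AD} derive further results from their comparison:
projection-free and value-feedback learners, an offline algorithm with no
gradient parameter, and algorithms for set functions under matroid and
knapsack constraints. Those reductions use three properties. The map $h$ must
be Borel and downward, inequality \eqref{eq:intro} must hold, and the field
must be represented by explicit objective-independent signed measures of total
variation at most $3$. Theorem~\ref{thm:main} and Lemma~\ref{lem:sampler}
supply all three, so the reductions apply to the field \eqref{eq:field}. We do
not repeat them.

\section*{Conclusions}
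Lifting the large coordinates of the comparator reduces the comparison
\eqref{eq:intro} to the derivative of a single potential. The resulting proof
covers the theorem of \citet{AD} and holds down to $b=\sqrt3/2$. By their
Theorem~B.1, a coefficient above $2\sqrt3-3$ cannot come from a comparison of
this form with a deterministic objective-independent downward map.

\end{document}
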